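# ZZ Instantons in 2D String Theory at Rational Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ZZ instantons of the $c=1$ string on a circle of rational radius $R=p/q$, where the known instanton amplitudes have poles. We compute the normalization of an instanton with moduli space $S^3/(\mathbb Z_p\times\mathbb Z_q)$ and match it with matrix quantum mechanics for all $p,q$. Coincident instantons are governed by a cubic three-matrix integral. Treating it exactly, and the massive modes at one loop, we obtain the leading coefficient of every non-perturbative term in the free energy. At $R=1$ we establish the two-instanton term without this approximation, and derive the scheme-independent part of the order $g_s$ one-instanton correction. We also show that finiteness at integer radii fixes the multipliers of all $(1,n)$ ZZ instantons in terms of the first one.

## 1 Overview and Summary of Results

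D-instanton amplitudes are normalized by the exponentiated annulus, whose divergences are resolved by string field theory (SFT) [1]. In the $c=1$ string the result agrees with matrix quantum mechanics (MQM) [1,2]. For Euclidean time of radius $R$, the one-instanton terms were matched in [3], and Alexandrov and Kaushik matched all multi-instanton terms [4]. Their amplitudes contain factors $1/\sin(\pi n/R)$, so infinitely many of them diverge at each rational radius. They also involve multipliers $\zeta_n$, which are taken from MQM.

To our knowledge, only one of the singular cases has been matched by a direct string calculation. Kaushik [5] obtained the leading one-instanton term at $R=1$ by integrating over the $SU(2)$ family of boundary states. He also found that the annulus between distinct instantons is trivial, so that multi-instanton normalizations factorize. This left the higher terms of the free energy unexplained, and a tentative calculation with $(1,n)$ instantons missed them by an $n$-dependent factor. The order $g_s$ correction was left open.

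We treat all rational radii. Set $\alpha'=1$ and $g_s^{-1}=2\pi\mu$, and define
$$
R=\frac pq,\qquad \gcd(p,q)=1,\qquad S=2\pi p\mu,\qquad \sigma=(-1)^{p+q}. \tag{1.1}
$$
We sum over $(1,1)$ ZZ instantons with full steepest descent contours. The corresponding MQM quantity is the Stokes factor of the genus expansion, whose logarithm is twice the usual non-perturbative free energy, up to a sign. Our results are as follows.

- The first singular term comes from a boundary state of Gaberdiel and Recknagel [6]. Its normalization is $i\sigma\mu/q$, in agreement with MQM for all $p,q$, including the sign $\sigma$. The result of [5] is the case $p=q=1$. We also match the full crossover function for $R-p/q=O(g_s)$.

- Coincident instantons give contact terms which the annulus does not see. With massive modes at one loop and zero modes treated exactly, we find
$$
\log Z_{\rm inst}=-\frac{iS}{2\pi pq}\log\left(1-\sigma e^{-S}\right)+W_D+W_N, \tag{1.2}
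$$
with $W_D,W_N$ given in (2.5). This is the MQM answer, with the leading power of $\mu$ kept in the coefficient of each exponential. It contains no adjustable multiplier.

- At $R=1$ we show that higher worldsheets cannot change the two-instanton contact term.

- The absence of poles at integer radii implies $\sum_n\zeta_nx^n=(1-x)^{-\zeta_1}$, with $\zeta_0=1$. This gives the multipliers of [4] from $\zeta_1=1/2$ without using MQM.

- The order $g_s$ correction to one instanton at $R=1$ exceeds the $R\to1$ limit of the correction to a Dirichlet instanton by exactly $g_s$, as MQM requires.

Equation (1.2) neglects forces between separated instantons that come from worldsheets of negative Euler number. These are also neglected in [4,5], but at rational radius power counting alone does not justify dropping them. We have not shown that they vanish. The first, third and fifth results do not depend on this approximation.

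Section 2 collects the MQM predictions. Sections 3 and 4 treat single instantons and multi-instantons. Section 5 discusses the $(1,n)$ multipliers, and section 6 the order $g_s$ correction.

## 2 Exact Free Energy from Matrix Quantum Mechanics

### 2.1 Review: MQM results

Up to a polynomial in $\mu$, the free energy is [3,5]
$$
\mathcal F=-\frac14\int_{1/\Lambda}^\infty\frac{dt}{t}\,\frac{e^{i\mu t}}{\sinh\frac t2\,\sinh\frac t{2R}} .
$$
Rotating the contour towards the imaginary axis shows that $\mathcal F$ and $\overline{\mathcal F}$ are the two lateral Borel sums of the genus expansion (see [7] for $R=1$). Their difference $W=\overline{\mathcal F}-\mathcal F$ is a sum of residues,
$$
W=i\sum_{n\ge1}\frac{(-1)^{n-1}}{2n}\left(\frac{e^{-2\pi n\mu}}{\sin(\pi n/R)}+\frac{e^{-2\pi nR\mu}}{\sin(\pi nR)}\right). \tag{2.1}
$$
The Stokes factor is $e^W$. The non-perturbative free energy is $-W/2$ in the conventions of [5], and $+W/2$ in those of [4].

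### 2.2 Matrix Model Predictions

Put $R=\frac pq(1+\epsilon)$. The term $n=kp$ in the first series and the term $n=kq$ in the second have poles at $\epsilon=0$. Their sum is
$$
\frac{i\sigma^k}{2\pi pq\,k^2\epsilon}\left[(1+\epsilon)e^{-kS}-e^{-kS(1+\epsilon)}\right]+O(\epsilon). \tag{2.2}
$$
For large $S$ at fixed $\tau=\epsilon S$, this becomes
$$
\frac{i\sigma^kS}{2\pi pq\,k}\,e^{-kS}\,\frac{1-e^{-k\tau}}{k\tau}. \tag{2.3}
$$
At $\epsilon=0$ we obtain
$$
W=\frac{i}{2\pi pq}\sum_{k\ge1}\sigma^k\left(\frac Sk+\frac1{k^2}\right)e^{-kS}+W_D+W_N, \tag{2.4}
$$
where
$$
W_D=i\sum_{p\nmid n}\frac{(-1)^{n-1}e^{-2\pi n\mu}}{2n\sin(\pi nq/p)},\qquad
W_N=i\sum_{q\nmid n}\frac{(-1)^{n-1}e^{-2\pi np\mu/q}}{2n\sin(\pi np/q)}. \tag{2.5}
$$
The same decomposition is known for Faddeev's quantum dilogarithm at rational parameter [8].

## 3 String Theory Calculation of Instanton Normalizations

### 3.1 Rules and contour

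For a brane of action $S$, the open string coupling is $g_o^2=1/(2\pi^2S)$. The rules of [1] then read:

1. A bosonic mode with $L_0=h\ne0$ contributes $h^{-1/2}$, and a fermionic one $h^{1/2}$.
2. A collective coordinate $x$, normalized as a displacement in Euclidean time, has measure $\sqrt{S/2\pi}\,dx$.
3. The ghost zero modes are replaced by $(2\pi S)^{-1/2}$ for each generator of the gauge group $U(N)$, divided by ${\rm Vol}\,U(N)$. The volume is measured in the metric ${\rm Tr}\,\theta^2$, for $U=e^{i\theta}$. We take this factor with positive sign.

We use one contour prescription for all modes. We keep the fields real, set
$$
S=2\pi i\nu,\qquad \nu>0, \tag{3.1}
$$
and continue back to real $S$ after expanding at large $\nu$. The Gaussian integrals become Fresnel integrals, which amounts to $L_0\to L_0-i0$. In particular, every real tachyon gives $i|h|^{-1/2}$.

For a Dirichlet instanton these rules give [3]
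$$
Z_D=\frac{i\,e^{-2\pi\mu}}{2\sin(\pi/R)}. \tag{3.2}
$$
The Neumann amplitude follows from $(R,\mu)\to(1/R,R\mu)$. Together they are the $n=1$ terms of (2.1).

### 3.2 Single $(1,1)$ ZZ instanton at rational $R$

Write $g\in SU(2)$ as $g=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}$ and put $u=|b|^2$. The group $\Gamma=\mathbb Z_p\times\mathbb Z_q$ acts by $b\to e^{2\pi i/p}b$ and $a\to e^{2\pi i/q}a$. We use the following facts from section 4 of [6].

- At $R=p/q$ there are boundary states labelled by $g\in S^3/\Gamma$. They are sums over the $\Gamma$ images of the self-dual boundary states.
- At $u=0$ the state consists of $p$ equally spaced Dirichlet branes. At $u=1$ it consists of $q$ equally spaced Neumann branes.
- The open string spectrum is a sum of self-dual spectra, one for each pair $(g,\gamma g)$ with $\gamma\in\Gamma$.

Tensored with the $(1,1)$ ZZ state, such a brane has action $S=2\pi p\mu$. Including the Liouville and ghost factors, its annulus integrand is
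$$
\sum_{\gamma\in\Gamma}A_{\alpha_\gamma}(t),\qquad
A_\alpha(t)=(v^{-1}-1)\sum_{j\in\mathbb Z}v^{(j-\alpha/2\pi)^2},\qquad v=e^{-2\pi t}. \tag{3.3}
$$
Here $\alpha_\gamma\in[0,\pi]$ is the distance from $g$ to $\gamma g$ on the unit sphere.

Take $0<u<1$, so that $\alpha_\gamma\neq0$ for $\gamma\ne1$. For $0<\alpha\le\pi$ there are no zero modes, and there are exactly two tachyons, $j=0$ and $j=1$. With $c=\alpha/2\pi$,
$$
\exp\int_0^\infty\frac{dt}{2t}A_\alpha
=i^2\prod_{j\in\mathbb Z}\left|\frac{(j-c)^2}{(j-c-1)(j-c+1)}\right|^{1/2}=-1, \tag{3.4}
$$
because the product telescopes. The sectors $\gamma\ne1$ therefore contribute $(-1)^{pq-1}$. This equals $\sigma$, since $p$ and $q$ are not both even. An annulus between two distinct instantons is counted with $dt/t$ and gives $+1$, as found in [5].

The sector $\gamma=1$ is the one studied in [5]. It has three collective coordinates and one pair of ghost zero modes. Its other modes give
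$$
i\prod_{j\ge2}\frac{j^2}{j^2-1}=2i .
$$
The moduli space has volume $2\pi^2/pq$, so
$$
\mathcal N=2i\sigma\left(\frac S{2\pi}\right)^{3/2}\frac{(2\pi S)^{-1/2}}{2\pi}\,\frac{2\pi^2}{pq},
\qquad\text{that is,}\qquad
\boxed{\mathcal N=\frac{i\sigma S}{2\pi pq}=\frac{i\sigma\mu}{q}} \tag{3.5}
$$
This is the leading coefficient of $e^{-S}$ in (2.4).

The Gaussian approximation fails within a distance of order $S^{-1/3}$ of the circles $u=0,1$, as the cubic coupling (4.1) below shows. This region is a vanishing fraction of the moduli space. Separated Dirichlet or Neumann instantons of total action $S$ contribute at order $S^0$. Neither affects (3.5).

### 3.3 Near a rational radius

Now let $R=\frac pq(1+\epsilon)$ at fixed $\mu$. The radius is changed by the operator $J^3\bar J^3$, which lifts the moduli space [9]. Its disk one-point function is proportional to $({\rm Ad}\,g)_{33}=1-2u$. The first-order change of the action is therefore an affine function of $u$.

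At $u=0$ the action is $2\pi p\mu=S$, and at $u=1$ it is $2\pi qR\mu=S(1+\epsilon)$. Hence
$$
S(u)=S\left(1+\epsilon u+O(\epsilon^2)\right). \tag{3.6}
$$
At fixed $\tau=\epsilon S$, the $O(\epsilon^2)$ term and the change of the annulus vanish as $S\to\infty$. Since $u$ is uniformly distributed on $S^3$, the amplitude is
$$
\mathcal N\int_0^1du\;e^{-S-\tau u}=\frac{i\sigma S}{2\pi pq}\,e^{-S}\,\frac{1-e^{-\tau}}{\tau}. \tag{3.7}
$$
This matches (2.3) with $k=1$ for every $\tau$. The two poles in (2.1) are the two endpoint terms of one finite integral.

## 4 Multi-Instantons

### 4.1 The zero-mode integral

Consider $N$ instantons near a point with $0<u<1$. Their collective coordinates become three Hermitian $N\times N$ matrices $X_a$. As in Sen's treatment of type IIB instantons [10], we integrate over these exactly and over the other modes at one loop. Put $B=(X_1+iX_2)/\sqrt2$.

The tree-level action is inherited from $R=1$ and is invariant under $SO(3)$ rotations of the $X_a$. There is no mass term, and the only invariant cubic term is $\epsilon_{abc}{\rm Tr}\,X_aX_bX_c$. This is the Chern–Simons term familiar from branes on $SU(2)$ [11].

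Its coefficient follows from the spectrum. For $X_3={\rm diag}(x_i)$ and $x_{ij}=x_i-x_j$, equation (3.3) assigns to $B_{ij}$ the weight
$$
L_0=\left(1+\frac{x_{ij}}{2\pi}\right)^2-1=\frac{x_{ij}}\pi+O(x_{ij}^2).
$$
The canonically normalized field is $\sqrt S\,B$, so the cubic action is
$$
\frac S\pi\sum_{i,j}x_{ij}|B_{ij}|^2=\frac S\pi\,{\rm Tr}\,X_3[B,B^\dagger]. \tag{4.1}
$$
It controls separations of order $S^{-1/3}$, where quartic terms are suppressed by $S^{-1/3}$.

Each of the $N^2$ Chan–Paton components carries the factor
$$
2i\sigma\left(\frac{S}{2\pi}\right)^{3/2}(2\pi S)^{-1/2}=-\frac{\sigma\nu}{\pi}.
$$
Since $N^2\equiv N \pmod 2$, the $N$-instanton amplitude is $z^NI_N$ with
$$
z=-\sigma e^{-S},\qquad
I_N=\frac{(\nu/\pi)^{N^2}}{{\rm Vol}\,U(N)}\int\prod_{a=1}^3dX_a\;e^{-2i\nu{\rm Tr}X_3[B,B^\dagger]}\;e^{-m{\rm Tr}B^\dagger B}\det f(X_3). \tag{4.2}
$$
Here $dX_a$ is the Euclidean measure for the metric ${\rm Tr}X_a^2$.

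The last two factors are a trap, inserted to keep the instantons in one coordinate patch. On commuting matrices the trap gives each instanton the weight
$$
\varphi(x)=f(x_3)\,e^{-m(x_1^2+x_2^2)/2}.
$$

### 4.2 Evaluation

**Proposition.** *Let $m>0$ and let $f$ be a Schwartz function. As $\nu\to\infty$, at each order in $z$,*
$$
\log\Big(1+\sum_{N\ge1}z^NI_N\Big)=\frac{\nu}{2\pi^2}\int d^3x\,\log\big(1+z\varphi(x)\big)+O(\nu^0). \tag{4.3}
$$

The reduction of this integral to a Fredholm determinant is due to Kazakov, Kostov and Nekrasov [12], who also studied its asymptotics for Gaussian $f$. We include it because every constant matters here.

*Proof.* Diagonalizing $X_3$ replaces $dX_3/{\rm Vol}\,U(N)$ by
$$
\frac{1}{N!\,(2\pi)^N}\prod_idx_i\prod_{i<j}x_{ij}^2 .
$$
The measure for each $B_{ij}$ is $2\,d{\rm Re}B_{ij}\,d{\rm Im}B_{ij}$, so its integral is $2\pi/(m+2i\nu x_{ij})$. With $\delta=m/2\nu$, Cauchy's determinant identity gives
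$$
I_N=\frac1{N!}\int\prod_i\frac{f(x_i)\,dx_i}{2\pi}\;\frac{\prod_{i<j}x_{ij}^2}{\prod_{i,j}(\delta+ix_{ij})}
=\frac1{N!}\int d^Nx\,\det K(x_i,x_j),
$$
where
$$
K(x,y)=\frac{f(x)}{2\pi\,(\delta+i(x-y))}.
$$
The left side of (4.3) is thus $\sum_{k\ge1}(-1)^{k-1}z^k\,{\rm Tr}K^k/k$.

Use $(\delta+iy)^{-1}=\int_0^\infty d\omega\,e^{-\omega(\delta+iy)}$ and write $\hat f(\omega)=\int dx\,f(x)e^{-i\omega x}$. Then
$$
{\rm Tr}K^k=\int_{\mathbb R_+^k}\prod_{j=1}^k\frac{d\omega_j}{2\pi}\,e^{-\delta\omega_j}\hat f(\omega_j-\omega_{j-1}),\qquad\omega_0=\omega_k .
$$
Set $\omega_j=\omega+l_j$ with $l_0=l_k=0$, and let $l_*=\min_jl_j$. Integrating over $\omega\ge-l_*$ gives
$$
{\rm Tr}K^k=\frac1{2\pi k\delta}\int_{\mathbb R^{k-1}}\prod_{j=1}^{k-1}\frac{dl_j}{2\pi}\;\prod_{j=1}^k\hat f(l_j-l_{j-1})\,e^{-\delta(l_j-l_*)} .
$$
Because $\hat f$ decays rapidly and $0\le 1-e^{-y}\le y$ for $y\ge0$, dropping the exponentials changes the integral by $O(\delta)$. What remains is the convolution formula for $\int f^k$. Therefore
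$$
{\rm Tr}K^k=\frac{\nu}{\pi km}\int dx\,f^k+O(1)=\frac\nu{2\pi^2}\int d^3x\,\varphi^k+O(1).
$$
Summing over $k$ proves (4.3). $\square$

The connected $k$-instanton amplitude is thus an integral of $\varphi^k$ over a single position. It is a contact term, and its density does not depend on $f$ or $m$. By (3.4) there is no one-loop force between separated instantons. In our approximation we therefore remove the trap by integrating this density over $S^3/\Gamma$:
$$
\boxed{\log Z_{\rm bulk}=\frac{\nu}{pq}\log\left(1-\sigma e^{-S}\right)=\frac{iS}{2\pi pq}\sum_{k\ge1}\frac{\sigma^k}{k}e^{-kS}} \tag{4.4}
$$
This agrees with the leading coefficient of every $e^{-kS}$ in (2.4). Taking instead $\varphi=e^{-\tau u}$, as in (3.7), gives (2.3) for every $k$.

### 4.3 The Dirichlet and Neumann circles

At $u=0$ the brane splits into Dirichlet instantons, which can move independently. To find the extra contribution from this circle, we take $R=\frac pq(1+\tau/S)$ with $S=2\pi i\nu$ and $\tau\gg1$. By (3.6), this traps the instantons near $u=0$. It also gives $\theta=1/R$ a small positive imaginary part.

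Place $N$ Dirichlet instantons at $2\pi Ry_i$, with $y_i\in[0,1]$. The light stretched strings are entries of $B$. Since (4.1) is quadratic in $B$, integrating them out gives the annulus factor of [5],
$$
\prod_{i<j}\frac{\sin^2\pi y_{ij}}{\sin\pi(y_{ij}-\theta)\,\sin\pi(y_{ij}+\theta)} .
$$
Multiply by $N$ copies of (3.2). The trigonometric Cauchy identity turns the product into $e^{-2\pi N\mu}\det K_D(y_i,y_j)$, with
$$
K_D(y,y')=\frac{i}{2\sin\pi(\theta+y-y')}=\sum_{r\ge0}e^{2\pi i(r+\frac12)(\theta+y-y')} .
$$
The nonzero eigenvalues of $K_D$ are $e^{2\pi i(r+1/2)\theta}$. Hence
$$
\log\det\left(1+e^{-2\pi\mu}K_D\right)=i\sum_{n\ge1}\frac{(-1)^{n-1}e^{-2\pi n\mu}}{2n\sin\pi n\theta}. \tag{4.5}
$$
Up to complex conjugation, this is a special case of the result of [4].

As $\nu\to\infty$, the terms with $n=kp$ have the leading behaviour
$$
\frac{i\sigma^kS}{2\pi pq\,k}\,e^{-kS}\int_0^\infty du\,e^{-k\tau u}.
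$$
This is the bulk gas (4.4) in the trap, which we have already counted. The remaining terms have a finite limit independent of $\tau$, and that limit is $W_D$.

T-duality gives $W_N$ from the circle $u=1$. The annulus between a Dirichlet and a Neumann instanton is the square of (3.4) at $\alpha=\pi/2$ [5], so the two circles do not interact. Adding $W_D$ and $W_N$ to (4.4) gives (1.2).

### 4.4 Higher worldsheets and two instantons at self-dual $R$

Each instanton in the bulk carries a factor $S$. A worldsheet of Euler number $\chi$ joining $l$ separated instantons can therefore contribute at order $S^{l+\chi}$ and compete with (4.4). This is the limitation stated in section 1.

For two instantons at $R=1$, the two effects are distinguished by their phases. Separated instantons give $\frac12(iS/2\pi)^2$ times a series in $1/S$ with real coefficients, whereas the contact term is imaginary. In appendix A we show, allowing arbitrary higher vertices and loop corrections, that
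$$
Z_2=e^{-2S}\left[-\frac{S^2}{8\pi^2}+c\,S+\frac{iS}{4\pi}+o(S)\right],\qquad c\in\mathbb R. \tag{4.6}
$$
The leading imaginary part is $\frac\mu2e^{-4\pi\mu}$, as predicted by $e^W$. Thus the factorization found in [5] holds at leading order, and the first imaginary correction to it is the two-instanton term of the free energy.

## 5 $(1,n)$ ZZ Boundary Conditions

The calculation of [4] is organized differently from ours. It uses the Lorentzian contour of [2], and includes all $(1,n)$ instantons with $R$-independent multipliers $\zeta_n$. For arbitrary multipliers, its string amplitudes sum to
$$
\mathcal F_{\rm np}=\frac i2\sum_{n\ge1}(-1)^{n-1}\gamma_n\left(\frac{e^{-2\pi n\mu}}{\sin(\pi n/R)}+\frac{e^{-2\pi nR\mu}}{\sin(\pi nR)}\right), \tag{5.1}
$$
where
$$
\sum_{n\ge1}\gamma_nx^n=\log\Big(1+\sum_{n\ge1}\zeta_nx^n\Big).
$$
The value $\zeta_1=1/2$ follows from the tachyon potential [1]. The others were obtained in [4] from the MQM scattering phase.

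Section 3.3 shows that the poles at rational radii come from expanding an integral over a compact family about its endpoints. We therefore require that they cancel in (5.1). A similar condition relates worldsheet and membrane instantons in ABJM theory [13].

At $R=n(1+\epsilon)$, the $n$-th Dirichlet term and the first Neumann term have the combined pole
$$
\frac{i(-1)^{n-1}}{2\pi n\epsilon}\,(n\gamma_n-\gamma_1)\,e^{-2\pi n\mu}.
$$
Its cancellation requires $\gamma_n=\zeta_1/n$. By (2.2), this also removes the poles at all other rational radii. Hence
$$
\boxed{1+\sum_{n\ge1}\zeta_nx^n=(1-x)^{-\zeta_1}} \tag{5.2}
$$
For $\zeta_1=1/2$ we obtain $\zeta_n=(2n-1)!!/(2n)!!$, the values of [4].

The factor $1/n$ in $\gamma_n$ has a geometric origin. At $R=n$, one family of branes joins a single Neumann instanton to $n$ Dirichlet instantons. It is smooth at the first end and has a $\mathbb Z_n$ orbifold singularity at the second.

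## 6 First Correction at Self-Dual $R$

Write the one-instanton amplitudes at $R=1$ and at nearby irrational $R$ as
$$
Z_1=\frac{iS}{2\pi}e^{-S}\left(1+\frac AS+\dots\right),\qquad
Z_D=\frac{i\,e^{-S}}{2\sin(\pi/R)}\left(1+\frac{C(R)}S+\dots\right),
$$
with $S=2\pi\mu$. Both $A$ and $C(R)$ come from the three-holed sphere and the one-holed torus. A redefinition $S\to S+\kappa/S$ shifts them equally, so their difference is independent of this choice of coupling. We compute it using the $SU(2)\times SU(2)$ symmetry.

At $R=1+\epsilon$, integrate out everything except the three light modes. This leaves
$$
\frac{iS}{2\pi}\int_0^1du\;\rho(u;\epsilon,1/S)\,e^{-Sw(u;\epsilon)}, \tag{6.1}
$$
where $w$ comes from the disk and $\rho$ from all other worldsheets.

The radius operator has spin $(1,1)$. With symmetric SFT vertices, the coefficient of $\epsilon^k$ in $w$ or $\rho$ is therefore a function on $SU(2)$ of spin at most $k$. It is also invariant under $U(1)\times U(1)$, so it is a polynomial in $u$ of degree at most $k$.

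The endpoint values $w(0)=1$ and $w(1)=1+\epsilon$ are exact. It follows that
$$
w=1+\epsilon u+\epsilon^2c_2\,u(1-u)+O(\epsilon^3)
$$
for some constant $c_2$. Take $(w-1)/\epsilon$ as the new coordinate, and call it $u$ again. The Jacobian is affine in $u$ at order $\epsilon$. We then have $w=1+\epsilon u$ exactly, and
$$
\rho=1+\epsilon\,(r_0+r_1u)+\frac AS+O(\epsilon^2,\epsilon/S,1/S^2)
$$
for some constants $r_0,r_1$.

Now send $S\to\infty$ at fixed small $\epsilon$ and integrate by parts. The endpoints $u=0$ and $u=1$ give the Dirichlet and Neumann amplitudes:
$$
Z_D=\frac{i\,e^{-S}}{2\pi\epsilon}\left[1+\epsilon r_0+\frac{A+r_1}{S}+\dots\right],\qquad
Z_N=-\frac{i\,e^{-S(1+\epsilon)}}{2\pi\epsilon}\big[1+\epsilon(r_0+r_1)+\dots\big].
$$
Their leading terms are known from the annulus:
$$
\frac{i}{2\sin(\pi/R)}=\frac{i(1+\epsilon)}{2\pi\epsilon}+O(\epsilon),\qquad
\frac{i}{2\sin\pi R}=-\frac{i}{2\pi\epsilon}+O(\epsilon).
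$$
Comparison gives $r_0=1$ and $r_1=-1$. The $1/S$ term of $Z_D$ then shows that $C(R)$ has a limit at $R=1$, and that
$$
\boxed{A-\lim_{R\to1}C(R)=1} \tag{6.2}
$$
MQM predicts $C=0$ from (2.1) and $A=1$ from (2.4), in agreement with (6.2).

Equivalently, if the coupling is defined so that the Dirichlet amplitude has no order $g_s$ correction, the worldsheet gives the factor $1+g_s$ read off from the matrix model in [5]. It was conjectured in [4] that worldsheets of negative Euler number do not contribute. If this holds near $R=1$, then (6.2) shows that they must contribute at $R=1$.

## 7 Discussion

We list the main conclusions.

1. The three parts of the MQM answer (2.4) correspond to the three strata of $S^3/\Gamma$. The bulk gives the terms enhanced by $1/g_s$, and the two circles give $W_D$ and $W_N$.

2. In the approximation of section 4, the instantons form an ideal Fermi gas. At $R=1$ its grand partition function is $(1-e^{-2\pi i\nu})^\nu$ at leading order, so it has $\nu$ one-particle states. This number, $\nu=-i\mu$, is the matrix size in the two-matrix model used in [5].

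3. The Stokes factor needs only $(1,1)$ instantons, provided that tachyons and zero modes are integrated with the same prescription.

The main open problem is to show that higher worldsheets produce no net force between separated instantons. The agreement of (1.2) with MQM indicates this, but does not derive it. We have also not computed $C(R)$ itself, nor the subleading terms $1/k^2$ in (2.4) beyond the case $k=p=q=1$.

## A The two-instanton contact term

Here we derive (4.6). By (3.4), two instantons at $R=1$ have extra zero modes only when they coincide. Away from coincidence, ordinary perturbation theory applies. Its corrections are real, because the SFT vertices and the propagators $1/L_0$ are real, including that of the tachyon. We may therefore restrict to a neighbourhood of coincidence with a smooth cutoff.

Use the $SU(2)$ symmetry to set ${\rm Tr}X_a=0$. Expanding the $X_a$ in Pauli matrices gives a real $3\times3$ matrix $x$. After the other modes are integrated out, the amplitude is a real constant times
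$$
\nu^4e^{-2S}\int d^9x\;e^{-Sw(x)}\left(\psi_0(x)+\frac{\psi_1(x)}{S}+\dots\right). \tag{A.1}
$$
The functions $w$ and $\psi_j$ are real and smooth, and are invariant under left and right multiplication by $SO(3)$.

**Normal form of the action.** Let ${\rm cof}\,x$ be the cofactor matrix. Then $w$ is a function of the invariants
$$
P={\rm tr}\,x^Tx,\qquad Q={\rm tr}\,({\rm cof}\,x)^T({\rm cof}\,x),\qquad D=\det x .
$$
It vanishes on matrices of rank one, which describe separated instantons and have $Q=D=0$. So $w=w_1D+w_2Q$ for invariant functions $w_1,w_2$, and $w_1(0)\ne0$ by (4.1).

In terms of singular values one checks that
$$
\det\big[\lambda(x+\eta\,{\rm cof}\,x)\big]=\lambda^3\left[(1+\eta^2P+\eta^3D)\,D+\eta\,Q\right].
$$
By the implicit function theorem, there are real invariant functions $\lambda,\eta$ near $x=0$, with $\lambda(0)=1$, for which the right side equals $w/w_1(0)$. This change of variables has unit Jacobian at the origin. We may thus take $w=w_1(0)\det x$ without changing $\psi_0(0)$.

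**Asymptotics.** Consider $J=\int d^9x\,e^{-2\pi i\nu w}\psi_0$. As the phase is polynomial, $J$ has an asymptotic expansion in terms $\nu^{-\beta}(\log\nu)^l$ whose coefficients are distributions acting on $\psi_0$ [14].

Away from $x=0$, the critical set of $\det x$ consists of the rank-one matrices. It has codimension four, and its transverse Hessian is nondegenerate with signature zero. Stationary phase there gives only the terms $\nu^{-2}(i\nu)^{-j}$, $j\ge0$, with real coefficients. Every other term is supported at $x=0$.

By scaling, a term of order $\nu^{-\beta}$ is homogeneous in $x$ of degree $-3\beta$, up to logarithms. A homogeneous distribution supported at the origin of $\mathbb R^9$ has degree at most $-9$, with equality only for multiples of $\delta(x)$. Through order $\nu^{-3}$, the only additional terms are therefore $\nu^{-3}\psi_0(0)$ times a polynomial in $\log\nu$.

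Such terms cannot occur in ${\rm Im}\,J$, which is odd under $x\to-x$. In ${\rm Re}\,J$ they can be read off from a single test function. The Proposition supplies one, since
$$
I_2=\tfrac12({\rm Tr}K)^2-\tfrac12{\rm Tr}K^2=\frac12\left(\frac{\nu}{2\pi^2}\int\varphi\right)^2-\frac{\nu}{4\pi^2}\int\varphi^2+O(1).
$$
There is no logarithm, and the contact density is $-\nu/4\pi^2$. Its integral over $S^3$ is $-\nu/2=iS/4\pi$.

The remaining terms of (A.1) through order $\nu$, including the one from $\psi_1$, are real multiples of $\nu^2$ and $i\nu$. These are real for real $S$. The $S^2$ term is half the square of (3.5), which completes the derivation of (4.6).
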